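\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\IK}{{\rm I}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemm}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}

\begin{document}

\title{$e+36$ rational curves on minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\in\NN$. We show that a minimal non-ruled complex surface $X$, embedded with degree larger than a constant depending on $d$ alone, contains at most $e(X)+36$ rational curves of degree at most $d$, where $e(X)$ is the Euler number. If $X$ is not properly elliptic, then it contains at most $e(X)$ of them. For $d\geq 5$ we construct surfaces of arbitrarily high degree with $e(X)+25$ such curves. For lines we prove the sharp bound $e(X)+9$.
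\end{abstract}

\maketitle

\section{Introduction}

By the work of Miyaoka \cite{Mi09}, Degtyarev \cite{De} and Rams--Sch\"utt \cite{RS24}, \cite{RS12}, K3 and Enriques surfaces of high degree carry few rational curves of low degree. For a smooth projective surface $X$ with a very ample divisor $H$, and for $d\in\NN$, put
\[
S_d:=\#\{\text{rational curves } C\subset X \text{ with } C.H\leq d\},
\]
where the curves are irreducible, but may be singular. Then $S_d\leq 24$ on a complex K3 surface with $H^2>84d^2$ by \cite{RS24}, and $S_d\leq 12$ on an Enriques surface with $H^2>12d^2$ by \cite{RS12}. Both bounds equal the topological Euler number $e(X)$.

In this note we show that the Euler number governs $S_d$ on all minimal non-ruled surfaces. The degree from which this happens does not depend on the surface, and the error term depends neither on the surface nor on $d$.

\begin{Theorem}\label{thm}
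Let $d\in\NN$. There is a constant $h(d)$ with the following property. Let $X$ be a minimal complex projective surface of non-negative Kodaira dimension, and let $H$ be a very ample divisor on $X$ with $H^2>h(d)$.
\begin{enumerate}
\item[(i)] We have
\[
S_d\leq e(X)+36.
\]
\item[(ii)] We have $S_d\leq e(X)$, unless $X$ is a regular elliptic surface of Kodaira dimension one and $H^2<4d^2e(X)$.
\item[(iii)] For $d=1$, the number of lines satisfies $S_1\leq e(X)+9$.
\end{enumerate}
\end{Theorem}

Most of the work concerns surfaces of general type. For these we obtain a stronger estimate.

\begin{Theorem}\label{thm2}
Let $d\in\NN$ and $\varepsilon>0$. There is a constant $h(d,\varepsilon)$ such that all pairs $(X,H)$ as above with $H^2>h(d,\varepsilon)$ satisfy
\[
S_d\leq\max\Big\{e(X)-\frac{K_X^2}{3},\ \frac{5e(X)-K_X^2}{6}\Big\}+\varepsilon\, e(X).
\]
If $X$ is of general type, then in particular $S_d\leq(\frac{14}{15}+\varepsilon)e(X)+\frac{12}5$.
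\end{Theorem}

The closest earlier results for arbitrary Kodaira dimension are those of Miyaoka \cite{Mi09}. They rest on the orbibundle Miyaoka--Yau--Sakai inequality and need a numerical hypothesis on $(X,H)$. This hypothesis can fail in arbitrarily high degree; for instance, the method gives nothing for surfaces in $\PP^3$ (see \cite[Remark~3]{Mi09}). Bounds that hold without such a hypothesis, as in \cite{BR} or \cite[Lemma~5.2]{An}, grow with the degree of the surface. The lattice arguments of \cite{De}, \cite{RS24}, \cite{RS12} use that $K_X$ is numerically trivial and that the Picard number is bounded.

From the latter papers we keep the observation that a hyperbolic configuration of boundedly many curves bounds $H^2$. We add two steps. First, few rational curves of degree at most $d$ have large canonical degree (Sections \ref{s:inc} and \ref{s:prep}). Secondly, the remaining curves are almost linearly independent unless their intersection form is semi-definite (Section \ref{s:red}). For this we adapt an argument of Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} from the theory of equiangular lines.

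The error terms in Theorem \ref{thm} cannot be dropped, and the one in (iii) is optimal:

\begin{prop}\label{prop}
There are minimal surfaces $X$ of Kodaira dimension one and of arbitrarily high degree which contain
\begin{enumerate}
\item[(i)] $e(X)+9$ lines, respectively
\item[(ii)] $e(X)+25$ smooth rational curves of degree at most $5$.
\end{enumerate}
\end{prop}

For $d\geq5$ the best constant in Theorem \ref{thm} (i) thus lies between $25$ and $36$. We do not determine it. Nor do we compute $h(d)$, and we do not know whether it can be taken to be quadratic in $d$, as it can for K3 and Enriques surfaces.

\section{Set-up}

We work over $\CC$ and fix $d\in\NN$. Throughout, $X$ is a smooth projective surface whose canonical divisor $K$ is nef, and $H$ is very ample. We write $e=e(X)$ and $\chi=\chi(\OO_X)$, and we denote the Picard number by $\rho$ and the irregularity by $q$. After a general projection we may assume that $X\subset\PP^5$ with hyperplane class $H$. For standard facts on surfaces we refer to \cite{BHPV}.

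Let $C\neq C'$ be irreducible curves of degree at most $d$ on $X$. Then
\begin{equation}\label{eq:bez}
p_a(C)\leq\tfrac12(d-1)(d-2),\qquad 0\leq C.C'\leq d^2.
\end{equation}
The first bound follows by projecting to a plane. For the second, take a cone of degree at most $d$ that contains $C$ but not $C'$.

We will use the logarithmic Bogomolov--Miyaoka--Yau inequality in the following form.

\begin{Theorem}[{\cite[\S1]{Mi84}}]\label{thm:BMY}
Let $B$ be a reduced simple normal crossing divisor on a smooth projective surface $Y$. If some positive multiple of $K_Y+B$ is effective, then $(K_Y+B)^2\leq 3e(Y\setminus B)$.
\end{Theorem}

In particular, $0\leq K^2\leq 3e$.

\section{Basics}

As in \cite{RS12}, we regard
\[
\Gamma=\{\text{rational curves } C\subset X \text{ with } C.H\leq d\}
\]
as a graph in which two curves are adjacent if they meet. It is finite because $X$ is not uniruled. We call a subgraph \emph{hyperbolic} if it supports a divisor of positive square, and \emph{semi-definite} otherwise.

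The next lemma is a version for reducible curves of an inequality of Lu and Miyaoka \cite{LM}. What matters for us is that every singular point is counted only once, whatever its multiplicity.

\begin{lemm}\label{lem:BMY}
Let $D$ be a sum of $N$ distinct rational curves on $X$, and let $\sigma(D)$ be the number of singular points of $D$. Then
\begin{equation}\label{eq:BMY}
K^2+K.D+4N\leq 3e+\sigma(D).
\end{equation}
\end{lemm}

\begin{proof}
Blow up each singular point of $D$. Continue to blow up points on the strict transform until the reduced total transform $B\subset Y$ has simple normal crossings. At the $j$-th centre, let $\mu_j\geq1$ be the multiplicity of the strict transform, and let $\epsilon_j\in\{0,1,2\}$ be the number of exceptional components through it. Let $\mu_p$ and $b_p$ be the multiplicity and the number of branches of $D$ at a singular point $p$. Then
\begin{align*}
(K_Y+B)^2&=(K+D)^2-\textstyle\sum_j(\mu_j+\epsilon_j-2)^2,\\
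(K+D).D&=-2N+\textstyle\sum_j\mu_j(\mu_j-1),\\
e(Y\setminus B)&=e-2N+\textstyle\sum_p(b_p-1).
\end{align*}
With $c_j=\mu_j(\mu_j-1)-(\mu_j+\epsilon_j-2)^2$, Theorem \ref{thm:BMY} reads
\[
K^2+K.D+4N\leq 3e+\textstyle\sum_p3(b_p-1)-\sum_jc_j.
\]
For $\epsilon_j=0,1,2$ we have $c_j=3\mu_j-4$, $\mu_j-1$, $-\mu_j$ respectively.

Consider the intersection number of the strict transform with the reduced exceptional divisor over $p$. It equals $\mu_p$ after the first blow-up, drops by $(\epsilon_j-1)\mu_j$ at each later one, and equals $b_p$ at the end. Hence the $\mu_j$ over $p$ with $\epsilon_j=2$ add up to $\mu_p-b_p$. The $c_j$ over $p$ therefore add up to at least $3\mu_p-4-(\mu_p-b_p)\geq 3b_p-4$, and \eqref{eq:BMY} follows.
\end{proof}

The following consequences are in the spirit of \cite{Mi09}.

\begin{cor}\label{cor:basic}
\begin{enumerate}
\item[(i)] A semi-definite subgraph of $\Gamma$ has at most $e-K^2/3$ vertices.
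\item[(ii)] If $q>0$, then $S_d\leq e-K^2/3$.
\item[(iii)] If $H^2>(e+1)^2d^2/6$, then $S_d\leq e$.
\end{enumerate}
\end{cor}

\begin{proof}
In the above proof, $\sigma(D)\leq\frac12\sum_j\mu_j(\mu_j-1)=N+\frac12(K+D).D$. As $K$ is nef, \eqref{eq:BMY} gives
\begin{equation}\label{eq:BMY2}
3N\leq 3e-K^2+\tfrac12D^2.
\end{equation}
This proves (i).

If $q>0$, pull back an ample class from the Albanese variety. We obtain a non-zero nef class orthogonal to $\Gamma$. So $\Gamma$ is semi-definite by the Hodge index theorem, and (ii) follows from (i).

Finally, suppose that $D$ is a sum of $e+1$ curves in $\Gamma$. Then \eqref{eq:BMY2} and the Hodge index theorem yield $6\leq D^2\leq(e+1)^2d^2/H^2$. This proves (iii).
\end{proof}

By (iii), Theorem \ref{thm} holds for surfaces of bounded Euler number. The problem is to let $e$ grow without any control of the ratio $H^2/e$.

\section{Points of intersection}\label{s:inc}

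Let $\Sigma\subset\Gamma$. For $p\in X$, let $m_p$ be the number of curves in $\Sigma$ through $p$. We call $p$ an \emph{intersection point} of $\Sigma$ if $m_p\geq2$.

\begin{prop}\label{prop:inc}
There is a positive integer $a=a(d)$ such that every set $\Sigma\subset\Gamma$ of curves of negative self-intersection satisfies
\[
\sum_{p:\ m_p\geq2}m_p\ \leq\ a\sum_{C\in\Sigma}(K.C+1).
\]
\end{prop}

The model is Segre's count of the lines that meet a line of the first kind on a surface in $\PP^3$ (see \cite{Se}, \cite{BR}). Contact conditions for curves of bounded degree also appear in \cite{GZ}. A single curve $C$ may well meet far more than $a(K.C+1)$ others, as Segre's lines of the second kind do. We will charge such intersections to the other curves.

\subsection{Ordinary points}
Let $\mathcal H$ be the open subscheme of the Hilbert scheme of $\PP^5$ that parametrizes integral curves of degree at most $d$. It is of finite type, so we can fix an integer $k=k(d)\geq1$ that bounds the dimensions of its Zariski tangent spaces.

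Let $C\in\Gamma$ with $C^2<0$. Restriction to the ideal of $X$ gives a map
\[
\tau:\ T_{[C]}\mathcal H=\operatorname{Hom}(\mathcal I_C,\OO_C)\longrightarrow H^0(C,\mathcal N_{X/\PP^5}|_C).
\]
Its kernel is $H^0(C,\OO_C(C))=0$. We call $p\in C$ an \emph{ordinary} point of $C$ if $C$ is smooth at $p$ and no non-zero section in the image of $\tau$ vanishes to order at least $k$ at $p$.

\begin{lemm}\label{lem:ord}
The curve $C$ has at most $a_1(K.C+1)$ points that are not ordinary, where $a_1$ depends only on $d$.
\end{lemm}

\begin{proof}
The pull-back of $\mathcal N_{X/\PP^5}$ to the normalization $\PP^1$ of $C$ is globally generated, of rank $3$ and of degree $\alpha=6H.C+K.C$. Thus it is a sum of three line bundles of degrees between $0$ and $\alpha$. In an affine coordinate $t$, its sections are triples $(s_0,s_1,s_2)$ of polynomials of degree at most $\alpha$. The linear map
\[
(s_0,s_1,s_2)\mapsto s_0+t^{\alpha+1}s_1+t^{2\alpha+2}s_2
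\]
is injective and does not decrease the order of vanishing at any $t\in\CC$. It takes the image of $\tau$ to a space of polynomials of dimension at most $k$. The Wronskian of this space is a non-zero polynomial of degree at most $k(3\alpha+2)$. It vanishes wherever a non-zero member of the space vanishes to order at least $k$. Adding the point $t=\infty$ and the singular points of $C$, we obtain the claim from \eqref{eq:bez}.
\end{proof}

\subsection{The contact scheme}
Let $\mathcal U\subset\mathcal H\times\PP^5$ be the open part of the universal curve which is smooth over $\mathcal H$. For $(C,p)\in\mathcal U$, we view the divisor $kp\subset C$ as a subscheme of $\PP^5$. These subschemes form a finite flat family over $\mathcal U$, so the condition $kp\subset X$ defines a closed subscheme $\mathcal U_X\subset\mathcal U$.

\begin{lemm}\label{lem:contact}
Let $C\in\Gamma$ with $C^2<0$, and let $p$ be an ordinary point of $C$. Then $\mathcal U_X$ coincides with $\{[C]\}\times C$ near $(C,p)$.
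\end{lemm}

\begin{proof}
A tangent vector to $\mathcal U_X$ at $(C,p)$ consists of a first order deformation $C_\epsilon$, given by some $s\in\operatorname{Hom}(\mathcal I_C,\OO_C)$, and a point $p_\epsilon$ of $C_\epsilon$ such that $kp_\epsilon$ lies in $X$. A local equation $f$ of $X$ restricts on $C_\epsilon$ to $\pm\epsilon\,s(f)$. As $kp_\epsilon$ is flat over $\CC[\epsilon]/(\epsilon^2)$, it follows that $s(f)$ vanishes on $kp$. Hence $\tau(s)$ vanishes to order at least $k$ at $p$, and so $s=0$.

The tangent space of $\mathcal U_X$ at $(C,p)$ thus has dimension at most one. Since $\mathcal U_X$ contains the smooth part of $\{[C]\}\times C$, the claim follows.
\end{proof}

\begin{lemm}\label{lem:count}
Let $\Sigma$ be as in Proposition \ref{prop:inc} and let $C\in\Sigma$. Consider the pairs $(C',p)$ such that $C'\in\Sigma\setminus\{C\}$ and $p\in C\cap C'$ is an ordinary point of $C'$. Their number is at most $a_2(K.C+1)$, where $a_2$ depends only on $d$.
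\end{lemm}

\begin{proof}
Choose general affine coordinates $x_1,\dots,x_5$ on $\PP^5$, and let $H_\infty\subset X$ be the section at infinity. Then $(x_1,x_2)$ defines a finite morphism $X\to\PP^2$ with ramification divisor $R\sim K+3H$. Put $B=R+H_\infty$ and $X^\circ=X\setminus B$. By generality, $X^\circ$ contains all intersection points of $\Sigma$. We may assume that $C$ meets $X^\circ$.

On $X^\circ$ the functions $x_1,x_2$ are local coordinates. Let
\[
j:X^\circ\to\Aff^n,\qquad n=2+3k(k+1)/2,
\]
be given by $x_1,x_2$ and the partial derivatives of $x_3,x_4,x_5$ of orders $0,\dots,k-1$. This is a locally closed embedding. The vector fields $\partial/\partial x_1$ and $\partial/\partial x_2$ are regular on $\PP^2$, so their lifts to $X$ have poles bounded by $R$. Hence they map $H^0(X,\OO_X(lB))$ to $H^0(X,\OO_X((l+2)B))$, and all components of $j$ lie in $H^0(X,\OO_X(2kB))$. The closure $\widehat C\subset\Aff^n$ of $j(C\cap X^\circ)$ therefore satisfies
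\[
\deg\widehat C\leq 2k\,B.C\leq 2k(K.C+4d).
\]

A point $y\in\Aff^n$ prescribes a point $(y_1,y_2)$ and three Taylor polynomials $f_3,f_4,f_5$ at that point. Let $X_y\subset\Aff^5$ be the subscheme with ideal
\[
(x_1-y_1,x_2-y_2)^k+(x_3-f_3,\,x_4-f_4,\,x_5-f_5).
\]
For $p\in X^\circ$ we have $X_{j(p)}=\operatorname{Spec}\OO_{X,p}/\mathfrak m_p^k$. So a pair $(C'',p)\in\mathcal U$ lies in $\mathcal U_X$ if and only if $kp\subset X_{j(p)}$. The closed set
\[
\mathcal Z=\{(y,C'',p)\in\Aff^n\times\mathcal U:\ kp\subset X_y\}
\]
depends only on $d$. Fix a finite affine open cover of $\mathcal U$, and a closed embedding of each member into an affine space. This covers $\mathcal Z$ by finitely many affine algebraic sets. Let $z=z(d)$ be the sum of the degrees of all their irreducible components. By B\'ezout's inequality \cite[Example~12.3.1]{Fu}, the set $\mathcal Z\cap(\widehat C\times\mathcal U)$ has at most $z\deg\widehat C$ isolated points.

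Now let $(C',p)$ be a pair as in the statement. Then $(j(p),C',p)$ belongs to $\mathcal Z\cap(\widehat C\times\mathcal U)$. Any nearby point of this set has the form $(j(p''),C'',p'')$ with $p''\in C$ and $(C'',p'')\in\mathcal U_X$. By Lemma \ref{lem:contact} we have $C''=C'$, so $p''$ lies in the finite set $C\cap C'$. Thus $(j(p),C',p)$ is isolated, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
Let $p$ be an intersection point, and let $o_p$ be the number of curves in $\Sigma$ on which $p$ is ordinary. As $m_p\geq 2$, we have
\[
m_p\leq(m_p-o_p)+o_p(m_p-1).
\]
Sum over $p$. Lemma \ref{lem:ord} bounds the sum of the first terms, and Lemma \ref{lem:count} bounds the sum of the second terms. So any integer $a\geq a_1+a_2$ will do.
\end{proof}

\section{Hyperbolic case -- preparations}\label{s:prep}

We can now show that few curves in $\Gamma$ have large canonical degree. As in the probabilistic proof of the crossing lemma, the idea is to apply a linear inequality, here \eqref{eq:BMY}, to a random subconfiguration.

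\begin{prop}\label{prop:heavy}
There is a constant $c=c(d)$ such that
\[
\sum_{C\in\Gamma:\ K.C\geq4d^2}K.C\ \leq\ c\,e.
\]
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of curves in the sum, and let $W$ be the value of the sum. By adjunction and \eqref{eq:bez}, all curves in $\Sigma$ have negative self-intersection. Proposition \ref{prop:inc} thus gives $\sum_pm_p\leq2aW$, where $p$ runs through the intersection points of $\Sigma$.

Let $i\geq1$. Select each curve of $\Sigma$ independently with probability $2^{-i}$, and let $D$ be the sum of the selected curves. By \eqref{eq:BMY} we always have $K.D\leq3e+\sigma(D)$. Each $C\in\Sigma$ has at most $d^2\leq K.C/4$ singular points. An intersection point $p$ lies on two selected curves with probability at most $\min\{1,2^{-2i}m_p^2\}$. Taking expectations and multiplying by $2^i$, we find
\[
\tfrac34W\leq3\cdot2^ie+\sum_p\min\{2^i,\,2^{-i}m_p^2\}.
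\]
For any $m\geq1$ we have $\sum_{i\geq1}\min\{2^i,2^{-i}m^2\}\leq4m$, as one sees by splitting the sum at $2^i=m$. Adding the above inequalities for $i=1,\dots,12a$ therefore yields
\[
9aW\leq6\cdot2^{12a}e+8aW.
\]
Hence $W\leq6\cdot2^{12a}e$.
\end{proof}

For $T\in\NN$ we put
\[
\Gamma_T=\{C\in\Gamma:\ K.C\leq T\}.
\]
To these curves the basic observation of \cite{De} and \cite{RS24} applies:

\begin{lemm}\label{lem:small}
Given $T,M\in\NN$, there is a constant $h_0(d,T,M)$ such that for $H^2>h_0(d,T,M)$, every subgraph of $\Gamma_T$ with at most $M$ vertices is semi-definite.
\end{lemm}

\begin{proof}
By adjunction and \eqref{eq:bez}, the entries of the Gram matrix of such a subgraph lie between $-T-2$ and $d^2$. So only finitely many matrices occur. For each of them that is not negative semi-definite, fix an integral vector of positive square. If the subgraph is hyperbolic, then this vector gives a divisor $P$ with $P^2\geq1$ such that $|H.P|$ is bounded in terms of $d,T,M$. By the Hodge index theorem, $H^2\leq(H.P)^2$.
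\end{proof}

\section{Hyperbolic case -- reduction}\label{s:red}

Since $\rho$ is unbounded, Lemma \ref{lem:small} does not prevent $\Gamma_T$ itself from being hyperbolic. In that case, however, its curves are almost independent.

\begin{prop}\label{prop:light}
Let $T\in\NN$ and $0<\varepsilon<1$. If $H^2$ exceeds a constant depending only on $d,T,\varepsilon$, then either $\Gamma_T$ is semi-definite or
\[
(1-\varepsilon)\,\#\Gamma_T\leq\rho.
\]
\end{prop}

To prove this, put $\beta=T+2$ and choose successively
\begin{itemize}
\item an integer $\ell\geq3/\varepsilon$, and with it $\theta=(1-\beta^{-2\ell})^{1/(2\ell)}<1$;
\item an integer $s\geq1$ with $\theta^{2s}\leq\varepsilon/3$;
\item $M=\beta^{2(\ell+s+1)}$, so that in particular $M\geq3/\varepsilon$.
\end{itemize}
For the rest of this section we assume that $H^2>h_0(d,T,M)$.

Every $C\in\Gamma_T$ has $C^2\geq-\beta$. It has at most $\beta^2$ neighbours in $\Gamma_T$. Indeed, $n=\beta^2+1$ neighbours $C_1,\dots,C_n$ would give
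\[
(\beta C+C_1+\dots+C_n)^2\geq-\beta^3+2\beta n-\beta n>0,
\]
against Lemma \ref{lem:small}. Hence a ball of radius $\ell+s$ in $\Gamma_T$ has at most $M$ vertices.

For $S\subset\Gamma_T$, let $A_S$ be the Gram matrix of $S$ plus $\beta$ times the identity. Its entries are non-negative integers, so its norm $\|A_S\|$ is an eigenvalue with a non-negative eigenvector. By Lemma \ref{lem:small},
\begin{equation}\label{eq:norm}
\|A_S\|\leq\beta\qquad\text{if }\#S\leq M.
\end{equation}
The proof of the next lemma follows the proof of the eigenvalue multiplicity bound in \cite{JTYZZ}. We include it because our matrices have weights and diagonal entries.

\begin{lemm}\label{lem:kernel}
Let $V$ be a connected component of $\Gamma_T$ with $n>M$ vertices. Then the kernel of its Gram matrix has dimension at most $\varepsilon n$.
\end{lemm}

\begin{proof}
Fix a vertex $v_0$, and sort the vertices of $V$ by their distance from $v_0$ modulo $\ell+1$. Let $U$ consist of $v_0$ and a smallest of the $\ell+1$ classes. Then
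\[
\#U\leq1+n/(\ell+1)\leq2\varepsilon n/3,
\]
and every vertex has distance at most $\ell$ from $U$. Put $V'=V\setminus U$.

Let $v\in V'$, and let $S$ be the ball of radius $s$ about $v$ in the graph $V'$. Let $S^+$ be the set of vertices at distance at most $\ell$ from $S$ in $V$, so that $\#S^+\leq M$. From each vertex of $S$ there is a closed walk of length $2\ell$ in $S^+$ which leaves $S$: walk to a nearest vertex of $U$, return, and then go back and forth along the first edge. For $w,w'\in S$ we thus have
\[
(A_{S^+}^{2\ell})_{ww'}\geq(A_S^{2\ell})_{ww'}+\delta_{ww'}.
\]
Evaluate both sides on a non-negative unit eigenvector of $A_S$ for the eigenvalue $\|A_S\|$. By \eqref{eq:norm} this gives $\|A_S\|^{2\ell}+1\leq\beta^{2\ell}$, that is, $\|A_S\|\leq\theta\beta$.

A closed walk of length $2s$ in $V'$ that starts at $v$ stays in $S$. Hence $(A_{V'}^{2s})_{vv}\leq(\theta\beta)^{2s}$. Taking the trace, we see that $\beta$ has multiplicity at most $\theta^{2s}n\leq\varepsilon n/3$ as an eigenvalue of $A_{V'}$. Finally, a vector in $\ker(A_V-\beta)$ that vanishes on $U$ lies in $\ker(A_{V'}-\beta)$. So $\dim\ker(A_V-\beta)\leq\#U+\varepsilon n/3\leq\varepsilon n$.
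\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
Suppose that some component $V$ of $\Gamma_T$ with at most $M$ vertices has a degenerate Gram matrix. Then $\|A_V\|=\beta$ by \eqref{eq:norm}. A non-negative eigenvector gives a non-zero effective real divisor $Z$ on $V$ with $Z.C=0$ for all $C\in\Gamma_T$. As $Z^2=0$ and $H.Z>0$, the Hodge index theorem shows that $\Gamma_T$ is semi-definite.

If there is no such component, then the Gram matrix of $\Gamma_T$ has rank at least $(1-\varepsilon)\#\Gamma_T$ by Lemma \ref{lem:kernel}. This rank is at most $\rho$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm2}}
By Corollary \ref{cor:basic} (ii) we may assume that $q=0$. Noether's formula then gives
\begin{equation}\label{eq:rho}
\rho\leq h^{1,1}=e-2\chi=(5e-K^2)/6.
\end{equation}
Let $\varepsilon\leq\frac12$, and choose an integer $T\geq\max\{4d^2,c/\varepsilon\}$. By Proposition \ref{prop:heavy}, at most $\varepsilon e$ curves of $\Gamma$ lie outside $\Gamma_T$. Now apply Proposition \ref{prop:light}. If $\Gamma_T$ is semi-definite, then $\#\Gamma_T\leq e-K^2/3$ by Corollary \ref{cor:basic} (i). Otherwise
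\[
\#\Gamma_T\leq(1+2\varepsilon)\rho\leq(5e-K^2)/6+2\varepsilon e.
\]
Replacing $\varepsilon$ by $\varepsilon/3$ gives the first claim. The second follows from Noether's inequality $5K^2\geq e-36$. \qed

\section{Elliptic surfaces}\label{s:ell}

In this section $X$ has Kodaira dimension one and $q=0$. Thus $e=12\chi$, and there is an elliptic fibration $\pi:X\to\PP^1$ with general fibre $F$. We assume that
\begin{equation}\label{eq:ass}
S_d>e\qquad\text{and}\qquad\chi>800d^2.
\end{equation}
The symbol $O(1)$ stands for a quantity bounded in terms of $d$ alone.

The fibre components in $\Gamma$ form a semi-definite subgraph, so there are at most $e$ of them. Hence $\Gamma$ contains a multisection. Let $D$ be the sum of all multisections in $\Gamma$, and put
\[
u=F.D\geq1,\qquad m=H.F\geq3.
\]
If the multiple fibres have multiplicities $\nu_i$, then $K\equiv\lambda F$ with $\lambda=\chi-2+\sum(1-1/\nu_i)$. The Riemann--Hurwitz formula for a rational multisection gives $\sum(1-1/\nu_i)<2$. So there are at most three multiple fibres, and
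\begin{equation}\label{eq:lambda}
\chi-2\leq\lambda<\chi.
\end{equation}

\begin{lemm}\label{lem:36}
We have $u\leq36$.
\end{lemm}

\begin{proof}
Otherwise some sum $D'$ of at most $37$ multisections in $\Gamma$ has $F.D'\geq37$. By \eqref{eq:bez}, $\sigma(D')\leq37^2d^2/2<685d^2$. Then \eqref{eq:BMY} and \eqref{eq:lambda} give $37(\chi-2)\leq36\chi+685d^2$, which contradicts \eqref{eq:ass}.
\end{proof}

By a singular fibre we mean one whose support is singular. We call it \emph{good} if it is a non-multiple fibre of type $\IK_n$ with all its components in $\Gamma$.

\begin{lemm}\label{lem:good}
At most $38$ singular fibres are not good, and $m\leq6d$.
\end{lemm}

\begin{proof}
A singular fibre $F_t$ with $n_t$ components has Euler number $n_t$ if it is multiplicative, and $n_t+1$ if it is additive. These Euler numbers add up to $e$. By \eqref{eq:ass} and Lemma \ref{lem:36}, $\Gamma$ contains at least $e-35$ fibre components. Hence at most $35$ singular fibres are additive or have a component outside $\Gamma$. Allowing for the multiple fibres, we get the first claim.

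Let $s$ be the number of singular fibres. By Zariski's lemma and \eqref{eq:rho}, we have $\sum(n_t-1)\leq\rho-2\leq10\chi-2$. Thus
\[
12\chi\leq\textstyle\sum n_t+35\leq10\chi+s+33,
\]
and there are at least $2\chi-71$ good fibres. As $7(2\chi-71)>12\chi$, one of them has at most $6$ components. So $m\leq6d$.
\end{proof}

For any $\QQ$-divisor $Z$, the Gram determinant of $H,F,Z$ is non-negative by the Hodge index theorem. That is,
\begin{equation}\label{eq:det}
(F.Z)^2H^2\leq2m(H.Z)(F.Z)-m^2Z^2.
\end{equation}
By adjunction, \eqref{eq:bez}, \eqref{eq:lambda} and Lemma \ref{lem:36}, we have $D^2=-u\chi+O(1)$ and $H.D=O(1)$. Taking $Z=D$ we obtain
\begin{equation}\label{eq:upper}
u\,H^2\leq m^2\chi+O(1).
\end{equation}
To count lines, we compare this with a lower bound for $H^2$.

\begin{lemm}\label{lem:lower}
If $m=3$, then $H^2\geq\chi$. If $m\geq4$, then $H^2\geq2\chi$.
\end{lemm}

\begin{proof}
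Let $m=3$. A general fibre is a plane cubic, so the rank $3$ bundle $\mathcal V=\pi_*\OO_X(H)$ is generically generated by global sections. Hence $\deg\mathcal V\geq0$. Since $H-K$ is $\pi$-ample, $R^1\pi_*\OO_X(H)=0$ by relative Kodaira vanishing. Riemann--Roch gives
\[
\chi+\tfrac12(H^2-3\lambda)=\deg\mathcal V+3\geq3,
\]
and $H^2\geq\chi$ follows from \eqref{eq:lambda}.

Let $m\geq4$. Combine $\pi$ with the projection from a general line $L\subset\PP^5$ to get a morphism $g:X\to\PP^1\times\PP^3$. For a line in $\PP^5$, meeting $L$ is a condition of codimension $3$. The tangent directions to $X$ killed by $d\pi$ form a family of dimension $2$, and the pairs of points in a common fibre form a family of dimension $3$. By Kleiman's transversality theorem, $g$ is an immersion which identifies only finitely many pairs of points. The double point formula \cite[\S9.3]{Fu} therefore gives
\[
(g_*[X])^2\geq c_2(\mathcal N_g),\qquad \mathcal N_g=g^*T_{\PP^1\times\PP^3}/T_X.
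\]
In terms of the hyperplane classes $f$ of $\PP^1$ and $\eta$ of $\PP^3$ we have $g_*[X]=m\eta^2+(H^2)\eta f$, with square $2mH^2$. On the other hand,
\[
c_2(\mathcal N_g)=(6H^2+8m)+(2F+4H).K+K^2-e=6H^2+8m+4m\lambda-12\chi.
\]
By \eqref{eq:lambda} we conclude that $2(m-3)H^2\geq4(m-3)\chi$.
\end{proof}

\begin{lemm}\label{lem:section}
If $d=1$ and $\Gamma$ contains a section of $\pi$, then $H^2\leq\chi+O(1)$.
\end{lemm}

\begin{proof}
Every good fibre consists of lines, so it has type $\IK_m$. Any other fibre has at most $m\leq6$ components. By Lemma \ref{lem:good}, the number of good fibres is thus $12\chi/m+O(1)$.

Let $P\in\Gamma$ be a section, so that $P^2=-\chi$. Number the components $\Theta_0,\dots,\Theta_{m-1}$ of a good fibre $F_t$ cyclically, with $P.\Theta_0=1$. Put
\[
Z_t=\sum_{i=0}^{m-1}z_i\Theta_i,\qquad z_i=\frac{m^2-1}{12m}-\frac{i(m-i)}{2m}.
\]
Then $H.Z_t=\sum z_i=0$, and $(P+Z_t).\Theta_i=1/m$ for all $i$. Let $Z=P+\sum_tZ_t$, where the sum runs over the good fibres. We have $H.Z=F.Z=1$ and $Z.Z_t=0$, so
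\[
Z^2=Z.P=-\chi+\frac{12\chi}{m}\cdot\frac{m^2-1}{12m}+O(1)=-\frac{\chi}{m^2}+O(1).
\]
The claim now follows from \eqref{eq:det}.
\end{proof}

\section{Proof of Theorem \ref{thm}}

By Corollary \ref{cor:basic} (iii), we may assume that $e$ exceeds any given constant depending on $d$, at the cost of enlarging $h(d)$. This disposes of Kodaira dimension zero, where $e\leq24$. By Corollary \ref{cor:basic} (ii), we may also assume that $q=0$.

If $X$ is of general type, then we apply Theorem \ref{thm2} with $\varepsilon=1/30$. For $e\geq72$ it gives
\[
S_d\leq\tfrac{29}{30}e+\tfrac{12}{5}\leq e.
\]

It remains to treat the case where $X$ has Kodaira dimension one, $\chi$ is large and $S_d>e$. This is the situation of Section \ref{s:ell}. The graph $\Gamma$ consists of at most $e$ fibre components and, by Lemma \ref{lem:36}, at most $36$ multisections. This proves (i). By \eqref{eq:upper} and Lemma \ref{lem:good},
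\[
H^2\leq36d^2\chi+O(1)<48d^2\chi=4d^2e,
\]
which proves (ii).

For (iii), let $d=1$, so that $3\leq m\leq6$. We have to show that $\Gamma$ contains at most $9$ multisections. If $m=3$, then \eqref{eq:upper} and Lemma \ref{lem:lower} give $u\chi\leq9\chi+O(1)$, so $u\leq9$. If $m\geq4$, then they give $2u\chi\leq36\chi+O(1)$, so $u\leq18$. In this case Lemmas \ref{lem:lower} and \ref{lem:section} show that $\Gamma$ contains no section. Each multisection thus contributes at least $2$ to $u$, and again there are at most $9$ of them. \qed

\begin{rem}
Theorem \ref{thm} fails for ruled surfaces. A general surface of bidegree $(n,2)$ in $\PP^1\times\PP^2$ has Euler number $3n+4$, and its singular fibres over $\PP^1$ consist of $6n$ lines. The theorem also fails in characteristic $p>0$. For a power $Q$ of $p$, the Fermat surface of degree $Q+1$ contains $(Q+1)(Q^3+1)$ lines, while its Euler number grows like $Q^3$.
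\end{rem}

\section{Surfaces with $e+9$ lines}

We prove Proposition \ref{prop} (i). The Hesse pencil of plane cubics has $9$ base points and $4$ singular members, each of which is a triangle. Let $n\geq3$. Choose a morphism $(f_0:f_1):\PP^1\to\PP^1$ of degree $n$ which is unramified over the parameters of the four triangles. Then
\[
X=\{f_0(t)(x^3+y^3+z^3)+f_1(t)\,xyz=0\}\subset\PP^1\times\PP^2
\]
is a smooth elliptic surface with $K\sim(n-2)F$. Its singular fibres are $4n$ triangles, so $e=12n$. In the Segre embedding, $X$ has degree $n+6$. The $12n$ sides of the triangles are lines, and so are the $9$ sections $\PP^1\times\{p\}$ given by the base points $p$. \qed

\section{Surfaces with $e+25$ smooth rational curves of small degree}

We prove Proposition \ref{prop} (ii). The elliptic modular surface of level $5$ is fibred over $\PP^1$, and its singular fibres are $12$ fibres of type $\IK_5$. It has $25$ disjoint sections, and each component of a singular fibre meets five of them (see \cite{Sh}, \cite{BH}).

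Let $\pi:X\to\PP^1$ be its base change by a morphism $\PP^1\to\PP^1$ of degree $n$ that is unramified over the $12$ cusps. Then $X$ is smooth, with $\chi=5n$, $e=60n$ and $K\sim(\chi-2)F$. Let $P$ be the sum of the $25$ induced sections, each of which has square $-\chi$. Put
\[
L=P+\chi F,\qquad H=L+F.
\]
We claim that $H$ is very ample.

The divisor $L$ has degree $25$ on a smooth fibre and degree $5$ on each component of a singular fibre. Its restriction to every fibre is therefore very ample (see \cite[Theorem~1.1]{CFHR}) and has no higher cohomology. So $L$ is $\pi$-very ample. Moreover, $L$ is trivial on $P$, and $R^1\pi_*\OO_X=\OO_{\PP^1}(-\chi)$. We obtain an exact sequence
\[
0\to\OO_{\PP^1}(\chi)\to\pi_*\OO_X(L)\to\OO_{\PP^1}^{\oplus25}\to\OO_{\PP^1}.
\]
The kernel of the last map is a trivial bundle, and $H^1(\OO_{\PP^1}(\chi))=0$. Hence $\pi_*\OO_X(L)$ is globally generated. It follows that $\pi$ and $|L|$ together embed $X$ into a product $\PP^1\times\PP^N$, and $H$ is the hyperplane class of the Segre embedding. This proves the claim.

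We have $H^2=125n+50$. With respect to $H$, the $25$ sections are lines, and the $60n$ components of the singular fibres have degree $5$. \qed

\begin{thebibliography}{99}

\bibitem{An} L.~Andreaus, \emph{Counting rational points on non-uniruled surfaces}, arXiv:2511.07060.

\bibitem{BH} W.~Barth, K.~Hulek, \emph{Projective models of Shioda modular surfaces}, Manuscripta Math. \textbf{50} (1985), 73--132.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BR} T.~Bauer, S.~Rams, \emph{Counting lines on projective surfaces}, arXiv:1902.05133.

\bibitem{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek, M.~Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem{De} A.~Degtyarev, \emph{Lines on smooth polarized K3-surfaces}, Discrete Comput. Geom. \textbf{62} (2019), 601--648.

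\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GZ} L.~Guth, J.~Zahl, \emph{Algebraic curves, rich points, and doubly-ruled surfaces}, Amer. J. Math. \textbf{140} (2018), 1187--1229.

\bibitem{JTYZZ} Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, Y.~Zhao, \emph{Equiangular lines with a fixed angle}, Ann. of Math. \textbf{194} (2021), 729--743.

\bibitem{LM} S.~S.-Y.~Lu, Y.~Miyaoka, \emph{Bounding curves in algebraic surfaces by genus and Chern numbers}, Math. Res. Lett. \textbf{2} (1995), 663--676.

\bibitem{Mi84} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{Mi09} Y.~Miyaoka, \emph{Counting lines and conics on a surface}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 919--923.

\bibitem{RS24} S.~Rams, M.~Sch\"utt, \emph{24 rational curves on K3 surfaces}, arXiv:1907.04182.

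\bibitem{RS12} S.~Rams, M.~Sch\"utt, \emph{12 rational curves on Enriques surfaces}, preprint (2020), version of April 1, 2021.

\bibitem{Se} B.~Segre, \emph{The maximum number of lines lying on a quartic surface}, Quart. J. Math. Oxford \textbf{14} (1943), 86--96.

\bibitem{Sh} T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\end{thebibliography}

\end{document}
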